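\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\Var}{\operatorname{Var}}

\title[Optimal lifespan for quasi-linear wave equations]
{On the optimal lifespan of radial solutions to some 3-D quasi-linear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the lifespan of small radial solutions to
$\partial_t^2\phi-\Delta\phi+h(\phi)\Delta\phi=a(\partial_t\phi)^2+b|\nabla\phi|^2$
for data of size $\ep$ in $H^s\times H^{s-1}$, $3/2<s\le2$, with no decay assumption.
Its logarithm is of order $\ep^{-1}$ if $a+b\ne0$, of order $\ep^{-3}$ if $a+b=0$ and $ah'(0)\neq0$, and infinite otherwise.
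In the second case solutions blow up although the weak null condition holds.
If $a=b=0$, smallness in the critical Besov space suffices for global existence.
\end{abstract}

\maketitle\tableofcontents

\section{Introduction}

This paper concerns the lifespan of small solutions to
\begin{equation}\label{eq}
\partial_t^2\phi-\Delta\phi+h(\phi)\Delta\phi
=a(\phi)(\partial_t\phi)^2+b(\phi)|\nabla\phi|^2
\quad\mbox{in }(0,T)\times\R^3
\end{equation}
with
\begin{equation}\label{data}
\phi(0,\cdot)=f,\qquad \partial_t\phi(0,\cdot)=g .
\end{equation}
Here $h,a,b$ are smooth, $h(0)=0$, and the data are real and radially symmetric. The equation is invariant under dilations of space-time, so the critical Sobolev exponent is $3/2$.

For constant $a$ and $b$, Hidano-Wang-Yokoyama \cite{HWY} solved this problem up to the time $\exp(c/\ep)$ for data of size $\ep$ in $H^2\times H^1$. Wang \cite{W} reached the same time in $H^s\times H^{s-1}$ for all $s>3/2$, assuming $g\in\dot H^{s-2}$. Blow-up does occur in general, by John \cite{J}. More is known for special equations and localized data. When $a=b=0$, global existence was proved by Lindblad \cite{L1} for smooth radial data, by Alinhac \cite{A2} and Lindblad \cite{L2} without symmetry, and by Zhou-Lei \cite{ZL} for radial $H^2\times H^1$ data supported in the unit ball. This equation is the model for the weak null condition of Lindblad-Rodnianski \cite{LR}. For smoother data and other equations, which satisfy the classical null condition, Zhang-Zhou \cite{ZZ} recently obtained global solutions without radial weights.

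Wang \cite[Section 1.1]{W} asked whether a null or weak null structure gives global radial solutions for small data in $H^s$, $s>3/2$, or even in $\dot B^{3/2}_{2,1}$. We answer this question for \eqref{eq}. For some weak null equations the answer is negative, and a new time scale appears.

We need some function spaces. For $3/2<s\le2$ we set
\begin{gather*}
X_s(T)=L^\infty([0,T];H^s_{\rm rad})\cap C^{0,1}([0,T];H^{s-1}_{\rm rad}),\\
\|(f,g)\|_s=\|\nabla f\|_{H^{s-1}}+\|g\|_{H^{s-1}} .
\end{gather*}
For rough solutions, $h(\phi)\Delta\phi$ means $\nabla\cdot(h(\phi)\nabla\phi)-h'(\phi)|\nabla\phi|^2$. For a function $v$ on an interval $I$, let $\Var(v;I)$ be the supremum of $(\sum|v(r_{j+1})-v(r_j)|^2)^{1/2}$ over increasing sequences in $I$. We put
\[
\|v\|_V=\sup|v|+\Var(v;[0,\infty)),\qquad
\|(f,g)\|_*=\|(\partial_r(rf),rg)\|_V .
\]
The last norm is scale invariant, and we shall check that
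\begin{equation}\label{emb}
\|(f,g)\|_*\lesssim\|f\|_{\dot B^{3/2}_{2,1}}+\|g\|_{\dot B^{1/2}_{2,1}}\lesssim\|(f,g)\|_s .
\end{equation}
The lifespan is governed by $h'(0)$ and by the function
\[
G=(1-h)a+b .
\]

\begin{theorem}\label{t1}
Let $3/2<s\le2$. There are positive constants $\ep_0,c_1,C_1$ such that, for radial $(f,g)\in H^s\times H^{s-1}$ with $\|(f,g)\|_s\le\ep\le\ep_0$, the problem \eqref{eq}, \eqref{data} has a solution $\phi\in X_s(T)$ with $|\phi|+r|\partial\phi|\le C_1\ep$ in each of the following cases:
\begin{enumerate}
\item[(i)] $T\le\exp(c_1\ep^{-1})$;
\item[(ii)] $G(0)=0$ and $T\le\exp(c_1\ep^{-3})$;
\item[(iii)] $T$ is arbitrary, and either $G(0)=h'(0)=0$ or $G\equiv0$ near $0$.
\end{enumerate}
The solution is unique in $X_s(T)$ if $g\in\dot H^{s-2}$, which is automatic for $s=2$.
\end{theorem}

Case (i) is essentially the known result. To discuss sharpness, we fix a small $\delta_*>0$ depending only on the equation (see Section 2.1), and call a solution \emph{small} if $|\phi|+r|\partial\phi|\le\delta_*$.

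\begin{theorem}\label{t2}
Let $k\ge1$ be an integer. There is a constant $C_2$ such that, for every small $\ep>0$, some radial $f,g\in C_0^\infty$ with $\|f\|_{H^{k+1}}+\|g\|_{H^k}\le\ep$ have the following property.
\begin{enumerate}
\item[(i)] If $G(0)\ne0$, there is no small smooth solution on $[0,\exp(C_2\ep^{-1})]$.
\item[(ii)] If $G(0)=0$ and $G'(0)h'(0)\ne0$, there is no smooth solution with $h(\phi)<1$ on $[0,\exp(C_2\ep^{-3})]$, small or not.
\end{enumerate}
\end{theorem}

Let $T_s(\ep)$ be the supremum of those $T$ for which all radial data with $\|(f,g)\|_s\le\ep$ have a small solution in $X_s(T)$. Such solutions are smooth for $C_0^\infty$ data (see Section 5.1). If $a$ and $b$ are constants, as in \cite{HWY}, then $G=a+b-ah$ and the two theorems cover every equation:
\[
\log T_s(\ep)\simeq
\begin{cases}
\ep^{-1}&\mbox{if }a+b\ne0,\\
\ep^{-3}&\mbox{if }a+b=0,\ ah'(0)\ne0,\\
\infty&\mbox{if }a+b=0,\ ah'(0)=0.
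\end{cases}
\]
In the second case the right-hand side of \eqref{eq} is a classical null form, so the weak null condition holds. The data that blow up lie far from the origin and are not small in weighted norms.

We next turn to the critical regularity.

\begin{theorem}\label{t3}
Suppose that $G\equiv0$ near $0$. There are $\ep_0,C_1>0$ such that the following holds for radial data with $\|(f,g)\|_*\le\ep\le\ep_0$.
\begin{enumerate}
\item[(i)] If $(f,g)\in H^s\times H^{s-1}$, $3/2<s\le2$, with norm of any size, there is a global solution lying in $X_s(T)$ for all $T$.
\item[(ii)] If $(f,g)\in\dot B^{3/2}_{2,1}\times\dot B^{1/2}_{2,1}$, there is a global weak solution, of class $C^1$ for $r>0$.
\end{enumerate}
In both cases $|\phi|+r|\partial\phi|\le C_1\ep$. Conversely, if $G$ does not vanish identically near $0$, there are radial $C_0^\infty$ data, arbitrarily small in $\dot B^{3/2}_{2,1}\times\dot B^{1/2}_{2,1}$, whose solutions cease to be small in an arbitrarily short time.
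\end{theorem}

\begin{remark}
Uniqueness holds in Theorem \ref{t3} (i) as in Theorem \ref{t1}; we do not prove it in (ii). Theorem \ref{t2} (i) asserts only the loss of smallness. For nonconstant $a,b$ with $G(0)=G'(0)=0$, we do not claim that Theorem \ref{t1} (ii) is sharp.
\end{remark}

The exponent $3$ has the following origin. If $h'(0)\ne0$, a wave of amplitude $\ep$ arriving from distance $R$ is stretched and compressed by factors $R^{\pm c\ep}$; for outgoing waves this effect is studied in \cite{A2,DP}. At the origin the wave occupies about $\ep\log R$ dyadic scales. A cubic term changes it by a relative amount $\ep^2$ on each scale, and blow-up can occur once $\ep^3\log R$ is large. The same distortion obstructs uniform Sobolev bounds, but it does not affect the quadratic variation. Our main tool is a pointwise estimate in terms of that variation (Theorem \ref{main}).

Characteristics were applied to the case $a=b=0$ in \cite{L1,ZL}. The use of $\partial_r(r\phi)$ along light cones, of its averages, and of a scale-invariant variation norm follows Christodoulou \cite{C1,C2}. Our change of unknown is a variant of Nirenberg's, and the weight in Section 4 is a ghost weight in the sense of Alinhac \cite{A1}. Riccati arguments along characteristics are classical; see \cite{DWY} for a related equation.

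Section 2 puts the equation in characteristic form, and Section 3 proves the scale-invariant estimate. Section 4 propagates regularity. The existence statements are proved in Section 5 and the negative ones in Section 6.

We write $r=|x|$, $\rho=\log r$ and $\partial=(\partial_t,\nabla)$. Unless otherwise stated, the constants in $\lesssim$ and $\simeq$ depend only on $h,a,b,s$, and $\phi$ is a smooth solution with radial $C_0^\infty$ data.

\section{Characteristic Form of the Equation}

\subsection{Preliminaries}
Let $c=\sqrt{1-h(\phi)}$. We define $\Phi$ near $0$ by
\[
2\Phi''/\Phi'=c'/c-a+b/c^2,\qquad \Phi(0)=0,\quad\Phi'(0)=1,
\]
and take $w=\Phi(\phi)$ as the unknown. We regard $c$ and
\[
\lambda=\frac{c'}{2c\Phi'},\qquad \mu=-\frac{G}{4c^2\Phi'},\qquad \kappa=\lambda+\mu
\]
as functions of $w$. Note that $\lambda(0)=-h'(0)/4$. The operators $D_\pm=r(\partial_r\pm c^{-1}\partial_t)$ are the derivatives $d/d\rho$ along the outgoing and incoming characteristics $dr/dt=\pm c$. We set
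\[
P=D_+w,\qquad Q=D_-w,\qquad A=w+P,\qquad B=w+Q .
\]

\begin{lemma}
We have $r\partial_r\log c=\lambda(P+Q)$ and
\begin{equation}\label{sys}
D_-A=\kappa Q^2+\mu P^2,\qquad D_+B=\kappa P^2+\mu Q^2 .
\end{equation}
\end{lemma}

Proof. The first identity follows from $P+Q=2r\partial_rw$. Differentiation gives
\begin{gather*}
D_-A=r^2(\Delta w-c^{-2}\partial_t^2w)-\lambda Q(P-Q),\\
\partial_t^2w-c^2\Delta w=(a\Phi'+\Phi'')(\partial_t\phi)^2+(b\Phi'-c^2\Phi'')(\partial_r\phi)^2 .
\end{gather*}
Substitute $2r\Phi'\partial_t\phi=c(P-Q)$ and $2r\Phi'\partial_r\phi=P+Q$. By the choice of $\Phi$, the first term in $D_-A$ becomes $\mu(P^2+Q^2)+\lambda PQ$. The equation for $B$ follows by reversing time. \hfill$\Box$

\medskip
We fix a small $\delta_0$ such that
\begin{equation}\label{small}
|w|,\ |P|,\ |Q|\le\delta_0
\end{equation}
implies $1/2\le c\le2$ and $|r\partial_r\log c|\le1/4$. We then fix $\delta_*$ so that small solutions satisfy \eqref{small}.

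Each outgoing characteristic starts at a point $o$ on the axis $r=0$ or on $t=0$. Along it $A=d(rw)/dr$, so
\begin{equation}\label{avg}
rw=r_ow_o+\int_{r_o}^rA\,dr' .
\end{equation}
On the axis, $P=Q=0$ and $A=B=w$.

\subsection{The data}
Extend $\phi$ and $w$ evenly to $y\in\R$ and put $\cA=\partial_y(yw)+yc^{-1}\partial_tw$. Then $\cA(t,r)=A$, $\cA(t,-r)=B$, and $w(t,y)$ is the mean of $\cA(t,\cdot)$ over $[-|y|,|y|]$.

\begin{lemma}\label{ldata}
The inequalities \eqref{emb} hold. Under \eqref{small}, $\|\cA(t)\|_{H^{s-1}(\R)}\simeq\|(\phi,\partial_t\phi)(t)\|_s$. If $\|(f,g)\|_*$ is small, there is a measure $\nu_0$ on $[0,\infty)$ without atoms such that $W=(A,B,w)|_{t=0}$ satisfies
\begin{gather*}
\sup|W|^2+\nu_0([0,\infty))\lesssim\|(f,g)\|_*^2,\\
|W(r')-W(r)|^2\le\nu_0([r,r'])\lesssim\|(f,g)\|_s^2\,(r'-r)^{s-3/2}\quad(r<r').
\end{gather*}
\end{lemma}

Proof. Multiplication by $y$ is a multiple of an isometry from $L^2_{\rm rad}(\R^3)$ to the odd functions in $L^2(\R)$, and it takes $\Delta$ to $\partial_y^2$. So the Sobolev and Besov norms of $(\nabla\phi,\partial_t\phi)$ are equivalent to those of $(\partial_y(y\phi),y\partial_t\phi)$ on $\R$. From $|v(y')-v(y)|^2\le4\int_y^{y'}|vv'|$ we get $\|v\|_V^2\lesssim\|v\|_{L^2}\|v'\|_{L^2}$. Summing over Littlewood-Paley pieces gives \eqref{emb}.

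The operator $v\mapsto\int_0^1v(\tau y)\,d\tau$ is bounded on $H^{s-1}(\R)$ and for $\|\cdot\|_V$. The triples $(\phi,\partial_y(y\phi),y\partial_t\phi)$ and $(w,\cA(y),\cA(-y))$ are smooth functions of each other, vanishing at $0$. This gives the equivalence of norms and $\|W\|_V\lesssim\|(f,g)\|_*$.

Define $\nu_0([0,r])=\Var(W;[0,r])^2$. Inserting the point $r$ in a partition of $[0,r']$, we see that
\begin{equation}\label{var}
\Var(W;I)^2\le\nu_0(I)\lesssim\|W\|_V\Var(W;I),\qquad I=[r,r'].
\end{equation}
Morrey's inequality on each interval of a partition gives $\Var(W;I)\lesssim|I|^{s-3/2}\|W\|_{H^{s-1}}$. \hfill$\Box$

\subsection{Characteristic coordinates}
Suppose that \eqref{small} holds for $0\le t\le T$. Extend the function $c(t,r)$ by $c(T,r)$ for $t>T$, and then evenly in $t$. Let $\xi$ and $\eta$ be the times at which the incoming and the outgoing characteristic through $(t,r)$ meet the axis. These coordinates are $C^1$ and piecewise smooth. We have $\xi-\eta\simeq r$, and $t=0$ is the line $\eta=-\xi$. Also
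\[
\partial_\xi=\rho_\xi D_+,\qquad\partial_\eta=\rho_\eta D_-,\qquad\rho_\xi>0>\rho_\eta .
\]
An arc of a characteristic on which $\xi-\eta$ changes by a factor $2$ has bounded $\rho$-length. We use this without comment to estimate integrals by dyadic sums.

Eliminating $t$ from $r_\xi=ct_\xi$ and $r_\eta=-ct_\eta$, we find
\begin{equation}\label{rho}
\rho_{\xi\eta}=(1-r\partial_r\log c)\,\sigma,\qquad\sigma=-\rho_\xi\rho_\eta .
\end{equation}
We sometimes label an incoming characteristic by its initial radius $\alpha$, and write $r_\alpha$ for $dr/d\alpha$ along outgoing characteristics. Then \eqref{rho}, which is a local identity valid for any labels, reads
\begin{equation}\label{ralpha}
D_-\log r_\alpha=\lambda(P+Q),\qquad r_\alpha|_{t=0}=1/2 .
\end{equation}

\begin{lemma}\label{lgeo}
For $\eta_1\le\eta_2<\xi_1\le\xi_2$, we have
\begin{gather*}
\rho(\xi_2,\eta_2)-\rho(\xi_1,\eta_2)\lesssim\Big(\frac{\xi_2-\xi_1}{\xi_1-\eta_2}\Big)^{3/4},\qquad
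\rho(\xi_1,\eta_1)-\rho(\xi_1,\eta_2)\lesssim\Big(\frac{\eta_2-\eta_1}{\xi_1-\eta_2}\Big)^{3/4}.
\end{gather*}
The integral of $\sigma$ over $[\xi_1,\xi_2]\times[\eta_1,\eta_2]$ is bounded by a multiple of either right-hand side. Moreover, $r_0(\xi)=r(\xi,-\xi)$ satisfies
\[
r_0(\xi_2)^{3/4}-r_0(\xi_1)^{3/4}\lesssim(\xi_2-\xi_1)^{3/4}\qquad(0\le\xi_1\le\xi_2).
\]
\end{lemma}

Proof. By \eqref{rho}, $(r^{3/4})_{\xi\eta}\ge0$. Integrating over $[z_2,z_3]\times[z_1,z_2]$ gives
\[
r(z_3,z_1)^{3/4}\le r(z_3,z_2)^{3/4}+r(z_2,z_1)^{3/4}\qquad(z_1\le z_2\le z_3).
\]
This implies the three displayed bounds. The bound for the integral follows from $\sigma\simeq\rho_{\xi\eta}$. \hfill$\Box$

\medskip
Let $\nu$ be the even measure on $\R$ with $\nu([\xi_1,\xi_2])=\nu_0([r_0(\xi_1),r_0(\xi_2)])$ for $0\le\xi_1\le\xi_2$.

\section{Scale-Invariant Estimate}

In this section we assume that $\delta\le\delta_0$ and that
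\begin{equation}\label{H1}
|w|\le\delta,\qquad|P|+|Q|\le\delta p(r),\qquad\nu(\R)\le\delta^2
\end{equation}
for $0\le t\le T$. Here $0<p\le1$, $p$ is nondecreasing, and $r^{-1/4}p(r)$ is nonincreasing. We put
\[
\mu_*=\sup_{|w|\le\delta}(|\mu(w)|+\delta|\mu'(w)|),\qquad m(r)=\mu_*\delta^2p(r),
\]
and assume further that every characteristic arc $\Gamma$ in $0\le t\le T$ satisfies
\begin{equation}\label{H2}
\int_\Gamma\big(\delta|\mu(w)|p(r)+|\kappa(w)|m(r)\big)\,|d\rho|\le\Lambda .
\end{equation}
If $\mu\equiv0$, then $m=0$ and we may take $\Lambda=0$.

Let $\omega(y)=\max(y,1/y)^{1/4}$. We measure the data at distance about $L$ from $\zeta$ by
\[
E_\zeta(L;\xi)=\int_{z\le\xi}\omega\Big(\frac{|z-\zeta|}{L}\Big)^{-2}d\nu(z),\qquad
e_\zeta(L;\xi)=E_\zeta(L;\xi)^{1/2}+m(L).
\]
Clearly
\begin{equation}\label{slow}
e_\zeta(L';\xi')\le\omega(L'/L)\,e_\zeta(L;\xi)\qquad\mbox{if }\xi'\le\xi .
\end{equation}

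\begin{theorem}\label{main}
There are constants $\delta_1$ and $M$, depending only on $h,a,b$, such that if $\delta,\Lambda\le\delta_1$, then
\begin{equation}\label{maj}
|P(\xi,\eta)|\le Me_\eta(\xi-\eta;\xi),\qquad|Q(\xi,\eta)|\le Me_\xi(\xi-\eta;\xi)
\end{equation}
for $0\le t\le T$. Moreover, for outgoing and incoming arcs $\Gamma_+$ and $\Gamma_-$,
\begin{equation}\label{flux}
\int_{\Gamma_+}|\kappa|P^2\,d\rho+\int_{\Gamma_-}|\kappa|Q^2\,|d\rho|\lesssim\nu(\R)+\Lambda\mu_*\delta^2 .
\end{equation}
\end{theorem}

Since $A=B=w$ at the origin, we have on $t=0$
\begin{equation}\label{init}
|P|+|Q|\lesssim\nu([-\xi,0])^{1/2}\lesssim e_{\pm\xi}(2\xi;\xi).
\end{equation}
We first compare two neighboring incoming characteristics.

\begin{lemma}\label{lstrip}
Let $|\zeta|\le\xi_1<\xi_2$ and $L=\xi_2-\zeta\le2(\xi_1-\zeta)$, with $t(\xi_2,\zeta)\le T$. Let $X=A-\bar A(w)$, where $|\bar A'|\le1$. Suppose that
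\[
D_-X=v+\mu P^2,\qquad|v|+|D_+v|\le N\omega\Big(\frac{\zeta-\eta}{L}\Big)
\]
in $\Sigma=\{\xi_1\le\xi\le\xi_2,\ -\xi\le\eta\le\zeta\}$. If $\Lambda$ is small, then
\[
|X(\xi_2,\zeta)-X(\xi_1,\zeta)|\lesssim\nu([\xi_1,\xi_2])^{1/2}+N+m(L).
\]
\end{lemma}

Proof. Subscripts $1,2$ denote values at $(\xi_1,\eta)$ and $(\xi_2,\eta)$. We estimate $X_2-X_1$ for $-\xi_1\le\eta\le\zeta$ by integrating $X_\eta=(v+\mu P^2)\rho_\eta$ from $t=0$. The initial values contribute at most $2\nu([\xi_1,\xi_2])^{1/2}$.

By \eqref{rho}, $|\partial_\xi(v\rho_\eta)|\lesssim(|v|+|D_+v|)\sigma$. Green's formula therefore bounds the contribution of $v$ by a multiple of
\[
\iint_\Sigma(|v|+|D_+v|)\,\sigma\,d\xi d\eta+\int_{\Sigma\cap\{t=0\}}|v|\,d\rho .
\]
By Lemma \ref{lgeo}, the part of $\Sigma$ where $\zeta-\eta\simeq2^jL$, $j\in\mathbb Z$, has $\sigma$-area $O(2^{-3|j|/4})$. Its intersection with $t=0$ has $\rho$-length $O(2^{-3|j|/4})$. Thus $v$ contributes $O(N)$.

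For the remaining term, put $d=\rho_2-\rho_1\lesssim(L/r_2)^{3/4}$. We have $|P_2-P_1|\le|X_2-X_1|+2\delta d$ and $|\partial_\xi(\mu\rho_\eta)|\lesssim\mu_*\sigma$. Hence
\begin{align*}
|(\mu P^2\rho_\eta)_2-(\mu P^2\rho_\eta)_1|
\lesssim{}&(\delta|\mu|p\,|\rho_\eta|)_2\,|X_2-X_1|\\
&+m(r_2)\Big(d\,|\rho_\eta|_2+\int_{\xi_1}^{\xi_2}\sigma\,d\xi\Big).
\end{align*}
Since $m(r_2)\lesssim m(L)(r_2/L)^{1/4}$, the second line integrates to $O(m(L))$. So does $|\mu|P^2|\rho_\eta|$ on the arc $\xi=\xi_2$, $-\xi_2\le\eta\le-\xi_1$, whose $\rho$-length is $O((L/\xi_2)^{3/4})$. The first line integrates to at most $\Lambda\sup|X_2-X_1|$, which is absorbed. \hfill$\Box$

\medskip
In the next two lemmas we assume \eqref{maj} for $0\le t\le T'\le T$, with some $M\ge1$ such that $(\delta+\Lambda)M^2\le1$, and with $\delta,\Lambda$ small. We consider a point $(\xi,\zeta)$ with $0\le t\le T'$. \emph{The implicit constants do not depend on $M$.} The outgoing characteristic through this point starts at $o=(|\zeta|,\zeta)$.

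\begin{lemma}\label{lQ}
With $L=\xi-\zeta$, we have $|Q(\xi,\zeta)|\lesssim e_\xi(L;\xi)$.
\end{lemma}

Proof. For $|\zeta|\le\xi'\le\xi$ we set
\[
F(\xi')=\int_{z\le\xi'}\min\Big(1,\frac{L}{|z-\zeta|}\Big)^{1/2}d\nu(z),\qquad H=F(\xi')^{1/2}+m(L).
\]
We claim that
\begin{equation}\label{Aosc}
|A(\xi',\zeta)-A_o|\lesssim H .
\end{equation}
At points $(\xi'',\eta)$ with $|\zeta|\le\xi''\le\xi'$ and $-\xi''\le\eta\le\zeta$, both $\xi''$ and $\eta$ lie within $L+\zeta-\eta$ of $\zeta$. So \eqref{maj} gives
\begin{equation}\label{crude}
|P|+|Q|\lesssim MH\Big(1+\frac{\zeta-\eta}{L}\Big)^{1/4}.
\end{equation}
Consider the arc of $\xi''={\rm const}$ on which $0\le\zeta-\eta\le2L$ and $t\ge0$. Along it $\int E_{\xi''}(\xi''-\eta;\xi'')|d\rho|\lesssim F(\xi')\le\delta H$. By \eqref{H2} and \eqref{crude}, the variation of $A$ on this arc is at most
\[
\int(|\kappa|Q^2+|\mu|P^2)\,|d\rho|\lesssim M^2(\delta H+\Lambda m(L))+\Lambda MH\lesssim H .
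\]
If $L>2\zeta$, the arcs with $\xi''=|\zeta|$ and $\xi''=\xi'$ both reach $t=0$. The data there differ by at most $\nu([|\zeta|,\xi'])^{1/2}\le H$, and \eqref{Aosc} follows. If $L\le2\zeta$, it remains to compare $A(\xi',\zeta-L)$ with $A(\zeta,\zeta-L)$. We use Lemma \ref{lstrip} with $\zeta-L$ in place of $\zeta$, $\bar A=0$ and $v=\kappa Q^2$. Since $D_+Q=\kappa P^2+\mu Q^2-P$, we have $|v|+|D_+v|\lesssim\delta|Q|$. By \eqref{crude} we may take $N\lesssim\delta MH$. This proves \eqref{Aosc}.

Now \eqref{sys} and \eqref{avg} give, with integrals along the outgoing arc from $o$,
\begin{equation}\label{Qform}
Q(\xi,\zeta)=Q_o-\Big(1-\frac{r_o}r\Big)P_o-\frac1r\int(A-A_o)\,dr'+\int(\kappa P^2+\mu Q^2)\,d\rho .
\end{equation}
If $\zeta\ge0$, then $P_o=Q_o=0$. If $\zeta<0$, then $|P_o|+|Q_o|\lesssim\nu([\zeta,0])^{1/2}\lesssim e_\xi(L;\xi)$. Next,
\begin{equation}\label{fub}
\frac1r\int F(\xi')\,dr'+\int E_\zeta(\xi'-\zeta;\xi')\,d\rho\lesssim E_\xi(L;\xi).
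\end{equation}
Indeed, by Fubini's theorem the left-hand side is an integral against $d\nu(z)$ over $z\le\xi$. The integrand is $O(\min(1,L/|z-\zeta|)^{1/2})$, which suffices when $\xi-z\ge L/2$. When $\xi-z\le L/2$, only the subarc $\xi'\ge z$ contributes, and its $\rho$-length is $O(((\xi-z)/L)^{3/4})$ by Lemma \ref{lgeo}.

By \eqref{Aosc}, \eqref{fub} and Jensen's inequality, the first integral term in \eqref{Qform} is $O(e_\xi(L;\xi))$. Also
\[
\int|\kappa|P^2\,d\rho\lesssim M^2\big(E_\xi(L;\xi)+\Lambda m(L)\big)\lesssim e_\xi(L;\xi).
\]
Finally, $e_{\xi'}(\xi'-\zeta;\xi')$ is nondecreasing in $\xi'$, because the ratio $(\xi'-z)/(\xi'-\zeta)$ moves toward $1$ as $\xi'$ grows. Hence $\int|\mu|Q^2d\rho\le\Lambda Me_\xi(L;\xi)$. \hfill$\Box$

\medskip
The estimate for $P$ needs a cancellation, since data concentrated near $z=\zeta$ must have little effect at much larger scales. We obtain it by comparison with the solutions $r\phi=k_1t+k_2r$ of the equation with $a=b=0$, for which $A$ and $B$ are functions of $w$.

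\begin{lemma}\label{lP}
We have $|P(\xi,\zeta)|\lesssim e_\zeta(\xi-\zeta;\xi)$.
\end{lemma}

Proof. Let $|\zeta|\le\xi_1<\xi_2\le\xi$ and $L=\xi_2-\zeta\le2(\xi_1-\zeta)$. We put $e=e_\zeta(L;\xi_2)$ and claim that
\begin{equation}\label{dyad}
|A(\xi_2,\zeta)-A(\xi_1,\zeta)|\lesssim e .
\end{equation}
We work in $\mathcal E=\{(\xi',\eta):|\zeta|\le\xi'\le\xi_2,\ -\xi'\le\eta\le\zeta\}$ with the weights
\[
\omega_+=\omega\Big(\frac{\xi'-\zeta}L\Big),\qquad
\omega_-=\omega\Big(\frac{\zeta-\eta}L\Big),\qquad
\omega_0=\omega\Big(\frac{\xi'-\eta}L\Big).
\]
Outgoing characteristics enter $\mathcal E$ through the curve $\ell(\eta)=(\max(|\zeta|,-\eta),\eta)$, $\eta\le\zeta$. This curve consists of a half-line in $t=0$ and, if $\zeta>0$, the incoming arc $\xi'=\zeta$.

Let $\bar A,\bar B$ solve the linear system
\[
\bar A'=\kappa(w)(\bar B-w),\qquad\bar B'=\kappa(w)(\bar A-w)\qquad(|w|\le\delta),
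\]
subject to the conditions that $X=A-\bar A(w)$ vanishes at $(\xi_2,\zeta)$ and $Y=B-\bar B(w)$ vanishes at $\ell(\zeta-L)$. For small $\delta$, a contraction argument gives a solution with $|\bar A'|,|\bar B'|\lesssim\delta$. By \eqref{sys},
\begin{equation}\label{XY}
D_-X=\kappa QY+\mu P^2,\qquad D_+Y=\kappa PX+\mu Q^2 .
\end{equation}

On the side $\eta=\zeta$ we have $|P|\le Me\,\omega_+$ by \eqref{slow}. Integrating $D_+w=P$ from $(\xi_2,\zeta)$, we see that $w$ and $A=w+P$ change by $O(Me\,\omega_+)$. Thus $|X|\lesssim Me\,\omega_+$ there. In the same way $|Y|\lesssim Me\,\omega_-$ on $\ell$. On the incoming part of $\ell$ we use $|Q|\le Me\,\omega_-$. On the part in $t=0$ we use that $\nu(I)\le e^2\omega_-^2$ for every interval $I$ lying between $\eta$ and $\zeta-L$, together with the evenness of $\nu$.

We propagate these bounds into $\mathcal E$. Along the incoming arc from $(\xi',\eta)$ to $(\xi',\zeta)$,
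\begin{equation}\label{wts}
\int(\omega_-+\omega_0)\,|d\rho|\lesssim(\omega_++\omega_0)(\xi',\eta).
\end{equation}
The integral of $\omega_0$ is a geometric sum. So is that of $\omega_-$ over the part where $\zeta-\eta'\ge\xi'-\zeta$, since there $\omega_-\simeq\omega_0$. The part where $\zeta-\eta'\simeq2^{-j}(\xi'-\zeta)$, $j\ge0$, has $\rho$-length $O(2^{-3j/4})$, and there $\omega_-\lesssim2^{j/4}\omega_+$. This proves \eqref{wts}. The same bound, with $\omega_+$ and $\omega_-$ exchanged, holds along the outgoing arc from $\ell(\eta)$ to $(\xi',\eta)$.

Let $N_0$ be the least constant such that $|X|\le N_0(\omega_++\omega_0)$ and $|Y|\le N_0(\omega_-+\omega_0)$ in $\mathcal E$. It is finite because the weights are at least $1$. Since $|\mu|(P^2+Q^2)\le m(r)\lesssim e\,\omega_0$, integration of \eqref{XY} along these arcs gives $N_0\lesssim Me+\delta N_0$. Hence $N_0\lesssim Me$.

In the strip $\Sigma$ of Lemma \ref{lstrip} we have $\omega_++\omega_0\lesssim\omega_-$. There $v=\kappa QY$ satisfies
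\[
|v|+|D_+v|\lesssim\delta(|X|+|Y|+m(r))\lesssim\delta Me\,\omega_- .
\]
As $\nu([\xi_1,\xi_2])\lesssim e^2$, that lemma gives $|X(\xi_2,\zeta)-X(\xi_1,\zeta)|\lesssim e$. Between these two points $\bar A(w)$ changes by $O(\delta Me)$. This proves \eqref{dyad}.

Summing \eqref{dyad} over dyadic intervals and using \eqref{slow}, we obtain
\[
|A(\xi,\zeta)-A(\xi',\zeta)|\lesssim(r/r')^{1/4}e_\zeta(\xi-\zeta;\xi),
\]
where $r$ and $r'$ are the radii of the two points. If $r_o>0$, then $|P_o|$ has the same bound with $r'=r_o$, by \eqref{init}. The lemma now follows from \eqref{avg}, written as
\[
rP(\xi,\zeta)=r_o\big(P_o+A(\xi,\zeta)-A_o\big)+\int_{r_o}^r\big(A(\xi,\zeta)-A(\xi',\zeta)\big)\,dr' .
\]
\hfill$\Box$

\medskip
Proof of Theorem \ref{main}. We may assume $\nu\neq0$. Keeping the coordinates fixed, let $M(T')\ge1$ be the least constant for which \eqref{maj} holds up to time $T'$. The functions $P,Q$ are $O(r)$ and have compact support, while the right-hand sides of \eqref{maj} are continuous and at least a positive multiple of $r^{1/4}$ on compact sets. So $M(T')$ is finite and continuous. By \eqref{init}, $M(0)\le C$. By Lemmas \ref{lQ} and \ref{lP}, $(\delta+\Lambda)M(T')^2\le1$ implies $M(T')\le C$. This proves \eqref{maj} for small $\delta_1$. Then \eqref{flux} follows from \eqref{H2} and $\int_0^\infty E_\zeta(L;\infty)\,dL/L\lesssim\nu(\R)$. \hfill$\Box$

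\section{Regularity}

\begin{lemma}\label{lreg}
Let $0<\gamma<1$. Suppose that \eqref{small} holds and $|P|+|Q|\le Kr^\gamma$ for $0\le t<T<\infty$. Then $\phi$ extends smoothly beyond $t=T$, and
\[
\|(\phi,\partial_t\phi)(t)\|_s\le C(K,\gamma,T)\,\|(f,g)\|_s\qquad(0\le t\le T).
\]
\end{lemma}

Proof. Here the constants may depend on $K$ and $\gamma$. On the line, \eqref{sys} becomes
\[
(\partial_t-c\,\partial_y)\cA=\mathcal N:=-\frac cy\big[\kappa\,(\cA(-y)-w)^2+\mu\,(\cA(y)-w)^2\big].
\]
Let $\pi(y)=|y|^{\gamma-1}$, and let $\Omega(y)$ be the oscillation of $\cA$ on $[-|y|,|y|]$. Then $|\partial_yc|\lesssim\pi$, $|\partial_yw|\le\Omega/|y|$ and $|\mathcal N|\lesssim\pi\Omega$. For $|y'|\le|y|$ we have $|c(y)-c(y')|\lesssim\pi(y')|y-y'|$ and
\begin{multline}\label{Ndiff}
|\mathcal N(y)-\mathcal N(y')|\\
\lesssim\pi(y')\Big(|\cA(y)-\cA(y')|+|\cA(-y)-\cA(-y')|+\frac{|y-y'|}{|y|}\Omega(y)\Big).
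\end{multline}
For $|y-y'|\ge|y|/2$ this follows from the bound on $\mathcal N$, and otherwise by subtracting term by term.

Letting $y'\to y$, we get $|(\partial_t-c\partial_y)\partial_y\cA|\lesssim\pi\|\partial_y\cA\|_{L^\infty}$. The integral of $\pi$ along a characteristic over a time interval of length $\tau$ is $O(\tau^\gamma)$. Iterating on short intervals, we find that $\partial_y\cA$ is bounded for $t<T$. Since $|\partial\phi|\lesssim\Omega/r$, so is $\partial\phi$. The classical continuation criterion now applies.

For the Sobolev bound, take a large $K_1$ and set
\[
\Theta(y)=\exp\Big(K_1\int_0^y\pi(z)\,1_{\{|z|<y_1\}}\,dz\Big),
\]
with $y_1$ so small that $1/2\le\Theta\le2$. Then $-c\,\partial_y\Theta\le-K_1\pi/4+C(K_1)$. Let $\varrho=s-1<1$ and
\[
I=\iint\frac{|\cA(y)-\cA(y')|^2}{|y-y'|^{1+2\varrho}}\,\Theta(y)\Theta(y')\,dydy' .
\]
Let $I_\pi$ be the same integral with $\pi(y)+\pi(y')$ in place of $\Theta(y)\Theta(y')$. We differentiate $I$, integrate by parts, and use \eqref{Ndiff} with the Schwarz inequality. The result is
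\[
\frac{dI}{dt}+\frac{K_1}8I_\pi\le C(K_1)I+CI_\pi+C\int|y|^{\gamma-1-2\varrho}\,\Omega(y)^2\,dy,
\]
with $C$ independent of $K_1$. Morrey's inequality gives
\[
\Omega(y)^2\lesssim|y|^{2\varrho-1}\iint_{|z|,|z'|\le|y|}\frac{|\cA(z)-\cA(z')|^2}{|z-z'|^{1+2\varrho}}\,dzdz',
\]
so the last integral is $O(I_\pi)$ by Fubini's theorem. For large $K_1$, Gronwall's inequality bounds $I$.

If $s=2$, the same argument applies to $\int(\partial_y\cA)^2\Theta\,dy$, using the limit of \eqref{Ndiff}. It also applies to $\int\cA^2\Theta\,dy$, using $|\mathcal N|\lesssim\pi(|\cA(y)|+|\cA(-y)|+|w|)$ and Hardy's inequality $\int\pi w^2\lesssim\int\pi\cA^2$. Lemma \ref{ldata} completes the proof. \hfill$\Box$

\section{Global and Long Time Existence}

\subsection{Preliminaries}
For Theorems \ref{t1} and \ref{t3} (i), it suffices to treat $C_0^\infty$ data and to verify the hypotheses of Lemma \ref{lreg}, with $K,\gamma$ depending only on $T$ and a bound for $\|(f,g)\|_s$. Indeed, approximate the data in $H^s\times H^{s-1}$. The solutions $\phi_n$ are then bounded in $X_s(T)$. We have $|\partial\phi_n|^2\in L^{6/(7-2s)}\subset\dot H^{s-2}$ by Sobolev's inequality, so the equation bounds $\partial_t^2\phi_n$ in $L^\infty\dot H^{s-2}$. A subsequence therefore converges locally uniformly, with $\partial\phi_n$ converging in $C([0,T];L^2_{\rm loc})$. The limit is the required solution.

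Uniqueness comes from \cite[Theorem 1.1]{W}. That theorem states, for a uniformly hyperbolic equation \eqref{eq} and $g\in\dot H^{s-2}$, that a solution in $X_s(T)$ with $\partial_t\phi\in C([0,T];\dot H^{s-2})$ is unique, and is smooth if the data are in $C_0^\infty$. The condition on $\partial_t\phi$ follows from the bound on $\partial_t^2\phi$ just mentioned. Uniform hyperbolicity is arranged by changing $h$ away from $0$.

\subsection{Existence in Theorem \ref{t3}}
Here $\mu\equiv0$. Put $p=1$ and $\delta=K\ep$ with $K$ large. As long as \eqref{H1} holds, Theorem \ref{main} gives $|P|+|Q|\lesssim\ep$ and bounds \eqref{flux} by $C\ep^2$. Integrating \eqref{sys} along characteristics, reflected at the axis, we get $|A|+|B|\lesssim\ep$, and hence $|w|\lesssim\ep$. The constants do not depend on $K$. By continuity, these bounds hold as long as the solution exists.

For $L\le1$,
\[
E_\zeta(L;\infty)\le\nu([\zeta-L^{1/2},\zeta+L^{1/2}])+L^{1/4}\nu(\R).
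\]
With the last bound of Lemma \ref{lgeo}, this gives
\begin{equation}\label{mod}
P^2+Q^2\lesssim\sup\{\nu_0(I):|I|\le C_Tr^{3/8}\}+r^{1/4}\qquad(t\le T,\ r\le1).
\end{equation}
By Lemma \ref{ldata}, Lemma \ref{lreg} applies with $\gamma=3(s-3/2)/16$. This proves (i), and by \eqref{emb} also the case $G\equiv0$ of Theorem \ref{t1}.

For (ii), approximate the data in the Besov norm by radial $C_0^\infty$ data, and let $\phi_n$ be the global solutions. The data converge in $\|\cdot\|_*$. By \eqref{var} and \eqref{mod}, $P_n,Q_n\to0$ as $r\to0$, uniformly in $n$ and $t\le T$.

Fix $r_1>0$ and consider a compact part of $\{r\ge r_1\}$. There the $w_n$ are uniformly Lipschitz, and so is the dependence of the characteristics on their endpoints. The function $A_n$ is its initial value plus an integral of $\kappa Q_n^2$ along an incoming arc. Since $\kappa Q_n^2$ and $D_+(\kappa Q_n^2)$ are bounded, Green's formula shows that this integral is uniformly Lipschitz. Likewise $B_n$ is a uniformly Lipschitz function plus its value at the point where the outgoing characteristic meets $t=0$ or $r=r_1$. On $r=r_1$ we have $B_n=w_n+Q_n$, and $Q_n$ is uniformly small when $r_1$ is small.

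It follows that $(w_n,A_n,B_n)$ is equicontinuous on compact subsets of $\{r>0\}$. So a subsequence of $\phi_n$ converges there in $C^1$. Since $|\partial\phi_n|\lesssim1/r\in L^2_{\rm loc}(\R^3)$, the limit is a weak solution. \hfill$\Box$

\subsection{Proof of Theorem \ref{t1}}
Let $\delta=K\ep$, $\beta=(s-3/2)/4$ and $T\ge2$. We choose $K$ large, $c_0$ small, and then $\ep$ small. The implicit constants are independent of $K$ and $c_0$. The remaining cases, with the functions $q$ that we use, are
\[
\begin{array}{lll}
\mbox{(i)}&\delta\log T\le c_0,&q=1;\\
\mbox{(ii)}&\mu(0)=0,\ \ \delta^3\log T\le c_0,&q=\min(1,(J/r)^{1/2}+\delta);\\
\mbox{(iii)}&\mu(0)=\lambda(0)=0,&q=\min(1,(J/r)^{1/2}).
\end{array}
\]
Here $\log J=1+K_0\delta\log T$ in (i) and (ii), with $K_0$ fixed below, and $\log J=1$ in (iii). Let $p(r)=\min(1,Jr)^\beta$. We assume
\begin{equation}\label{boot}
|P|+|Q|\le\delta p(r),\qquad|w|\le\delta q(r)
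\end{equation}
for $0\le t\le T'\le T$, and prove these bounds with an extra factor $1/2$. By Lemma \ref{ldata} the improved bounds hold at $t=0$. Continuity and Lemma \ref{lreg} then finish the proof.

The radius changes by at most $2T$ along a characteristic arc, so $\int p\,|d\rho|\lesssim\log T$. Also $\int pq\,|d\rho|$ is $O(1+\delta\log T)$ in (ii) and $O(1)$ in (iii). For a suitable $K_0$, it follows in all cases that
\begin{equation}\label{dist}
\int|\lambda(P+Q)|\,|d\rho|\le\log J .
\end{equation}
We have $|\mu|\lesssim\delta q$ and $\mu_*\lesssim\delta$ in (ii) and (iii), and $|\kappa|\lesssim\delta q$ in (iii). Hence \eqref{H2} holds with
\begin{equation}\label{Lam}
\Lambda\lesssim\delta\log T,\qquad\Lambda\lesssim\delta^2+\delta^3\log T,\qquad\Lambda\lesssim\delta^2
\end{equation}
in the three cases, and Theorem \ref{main} applies on $[0,T']$.

By \eqref{ralpha} and \eqref{dist}, $r_\alpha\le J$. The function $\partial_r\xi$ solves $(\partial_t-c\partial_r)\partial_r\xi=(\partial_rc)\partial_r\xi$ and equals $1/c$ on the axis and on $t=T'$. So \eqref{dist} also gives $\partial_r\xi\gtrsim1/J$. By Lemma \ref{ldata}, $\nu(I)\lesssim\ep^2p(|I|)^2$ for every interval $I$. Since $2\beta<1/2$, we get $E_\zeta(L;\infty)\lesssim\ep^2p(L)^2$. Thus
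\[
|P|+|Q|\lesssim(\ep+\delta^2)p\lesssim\ep p .
\]
By \eqref{sys}, \eqref{H2} and \eqref{flux}, $|A|+|B|+|w|\lesssim\ep+\delta^2+\Lambda\ep\lesssim\ep$. This settles (i).

It remains to prove the decay of $w$. Let $A_0(\alpha)$ be the initial value of $A$ on the incoming characteristic through a point of radius $r$. In case (ii), the right-hand side of \eqref{flux} is $O(\ep^2)$, and
\[
|D_-A|\le|\kappa|Q^2+\delta|\mu|p\,|A|+C\delta^3pq^2 .
\]
Along this characteristic, $\int pq^2|d\rho|\lesssim(J/r)^{1/2}+\delta^2\log T$. Gronwall's inequality gives
\[
|A|\lesssim|A_0(\alpha)|+\delta^3(J/r)^{1/2}+\ep^2+c_0\delta^2 .
\]
In case (iii), $|D_-A|\lesssim\delta^3q$, and the same bound holds without the last two terms. We insert it in \eqref{avg}. Since $\|\cA(0)\|_{L^2}\lesssim\ep$ and $r_\alpha\le J$, the Schwarz inequality gives
\[
|r_ow_o|+\int_{r_o}^r|A_0(\alpha)|\,dr'\lesssim\ep(Jr)^{1/2}.
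\]
Therefore $|w|\lesssim\ep(J/r)^{1/2}+\ep^2+c_0\delta^2$ in (ii), and $|w|\lesssim\ep(J/r)^{1/2}$ in (iii). Together with $|w|\lesssim\ep$, this improves \eqref{boot}. \hfill$\Box$

\section{Blow-up}

\subsection{Preliminaries}
Given a small constant $w_*$, a large $R$, and $\chi\in C_0^\infty((0,7))$ with $\int\chi=0$, we take the data
\begin{equation}\label{shell}
w(0,r)=w_*+\frac{\ep}{2r}\int_0^{r-R}\chi,\qquad
\partial_tw(0,r)=\frac{\ep c}{2r}\,\chi(r-R).
\end{equation}
Then $A=w_*+\ep\chi(r-R)$ and $B=w_*$ at $t=0$. For $w_*=0$, the data are in $C_0^\infty$ and $\|f\|_{H^{k+1}}+\|g\|_{H^k}\le C(k,\chi)\ep$ uniformly in $R$. The constant $C(k,\chi)$ is removed by renaming $\ep$.

We now let $\alpha$ label the incoming characteristic starting at $r=R+\alpha$, and use $\tau=-\rho$ as its parameter. We have $w=w_*$ for $\alpha\le0$, and
\begin{equation}\label{ode}
\frac{dA}{d\tau}=-\mu P^2-\kappa Q^2,\qquad\frac{d}{d\tau}\log r_\alpha=-\lambda(P+Q).
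\end{equation}

\subsection{Proof of Theorem \ref{t2} (i) and of the converse in Theorem \ref{t3}}
Suppose that $\mu(w_*)\ne0$. Choose $\chi(1)=-\operatorname{sgn}\mu(w_*)$ and $\log R=20/(|\mu(w_*)|\ep)$, with $\ep$ small. Assume that a small solution exists up to $t=3R$.

By \eqref{ode} and $|\lambda(P+Q)|\le1/4$, we have $r_\alpha\lesssim R^{1/8}$ for $0\le\alpha\le1$ and $r\ge R^{1/2}$. So outgoing arcs cross this strip within $\rho$-length $O(R^{-3/8})$, and $|w-w_*|+|Q|\lesssim R^{-3/8}$ in it. On $\alpha=1$, the function $u=\chi(1)(A-w_*)$ starts from $\ep$. As long as $u\ge\ep$, it satisfies
\[
\frac{du}{d\tau}\ge\frac{|\mu(w_*)|}4u^2-CR^{-3/4}\ge\frac{|\mu(w_*)|}8u^2 .
\]
It becomes infinite before $\tau$ has increased by $\frac12\log R$, a contradiction. Taking $w_*=0$ proves Theorem \ref{t2} (i).

If $G\not\equiv0$ near $0$, we may take $w_*$ arbitrarily small. Multiply $f$ by a cutoff function of $r/R$ which equals $1$ for $r\le2R$. This does not affect the argument, and the critical Besov norm of the data is now $O(|w_*|+\ep)$. A dilation makes the time $3R$ as short as we wish. \hfill$\Box$

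\subsection{Proof of Theorem \ref{t2} (ii)}
Here $w_*=0$, $\mu(0)=0$ and $\lambda(0)\mu'(0)\ne0$. Replacing $\phi$ by $-\phi$ if necessary, we assume $\lambda_0=\lambda(0)>0$. Let $\varsigma=-\operatorname{sgn}\mu'(0)$. Put $y_0=1$ if $\varsigma=1$ and $y_0=-5$ if $\varsigma=-1$. We choose $\theta$ small, and then $\ep$ small depending on $\theta$. The implicit constants depend on neither. Set
\[
\log R=\theta\ep^{-3},\qquad Z=\lambda_0\ep\log R=\lambda_0\theta\ep^{-2}.
\]
On $[0,5]$ we take $\chi$ independent of $\theta$, with $\varsigma\chi\ge0$ there and $\chi(\alpha)=y_0+\alpha-1$ on $[1,5]$. On $[5,6]$ we require $\chi\ge y_0+4$ and $\chi(6)=\theta^{-2}$. Assume that a smooth solution exists up to $t=3R$.

\medskip
\emph{Step 1: the region $\alpha\le5$.}
By finite speed of propagation, the solution agrees here with one whose profile is independent of $\theta$. Case (ii) of Section 5.3 applies to the latter with $s=2$ and $T=3R$. It gives $\Lambda\lesssim\theta$, $r_\alpha\le J$ and $\log J\lesssim Z$. Since $\kappa\simeq1$, we obtain from \eqref{flux}, \eqref{ode} and \eqref{avg}
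\begin{equation}\label{front}
\int Q^2\,d\tau\lesssim\ep^2,\qquad A=\ep(\chi(\alpha)+O(\theta)),\qquad|w|\lesssim\ep\min(1,J/r).
\end{equation}
In particular, $\int|w|\,d\tau\lesssim\ep Z$ as long as $\rho\ge-7Z$. Also $\int\lambda Q\,d\tau=-\int\lambda\,dw=O(\ep)$. Integrating the second equation of \eqref{ode}, we find
\begin{equation}\label{stretch}
\log r_\alpha=-Z(\chi(\alpha)+O(\theta))\qquad\mbox{if }|\rho|\le7Z .
\end{equation}

Let $\Gamma$ be the arc of the characteristic $\alpha=5$ on which $\rho\ge-Z(y_0+2)$. By \eqref{avg} and \eqref{front}, $\varsigma w\ge-C\theta\ep$ on $\Gamma$. Consider a point of $\Gamma$ with $\rho\le-Z(y_0+1)$, and the outgoing arc which ends there and has radii in $[r/2,r]$. This arc lies in $\alpha\ge1$. Otherwise it would contain the range $1\le\alpha\le3/2$, whose $r$-length is at least $\frac12\exp(-Z(y_0+\frac12+C\theta))>r$ by \eqref{stretch}. Since $\varsigma\chi\ge1$ on $[1,5]$, \eqref{avg} gives $\varsigma w\ge\ep/3$ at such points. They fill a $\tau$-interval of length $Z$.

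Write $\mu=\mu_+-\mu_-$ for the positive and negative parts. As $-\mu=|\mu'(0)|\varsigma w(1+O(\ep))$, we conclude that on $\Gamma$
\begin{equation}\label{Gam}
\begin{gathered}
|w|\lesssim\ep,\qquad\int|w|\,d\tau\lesssim\ep Z,\qquad\int Q^2\,d\tau\lesssim\ep^2,\\
\int\mu_+\,d\tau\lesssim\theta\ep Z,\qquad\int\mu_-\,d\tau\gtrsim\ep Z .
\end{gathered}
\end{equation}

\medskip
\emph{Step 2: the strip $5\le\alpha\le6$ stays thin.}
Let $\Sigma$ be the part of this strip lying below the outgoing characteristic through the endpoint of $\Gamma$. We show by continuity in $t$ that
\begin{equation}\label{thin}
\int(1+A^2)\,d\rho\le e^{-Z/2}
\end{equation}
on every outgoing arc in $\Sigma$. Assume this up to some time. By \eqref{sys} and \eqref{rho}, each of $w$, $Q$, $\rho$ and $\log|\rho_\eta|$ varies by $O(e^{-Z/2})$ along these arcs. They start on $\Gamma$, or else on $t=0$, where $w,Q=O(R^{-1})$. Since $e^{-Z/2}\log R$ is smaller than any power of $\ep$, the upper bounds in \eqref{Gam} hold on every incoming arc in $\Sigma$. The lower bound holds on every such arc which runs through all of $\Sigma$.

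While $|A|\le6\ep$, the first equation of \eqref{ode} allows $A$ to decrease in total by at most $C(\ep^2\cdot\theta\ep Z+\ep^2)\lesssim\theta^2\ep$. Thus $A\ge\ep(y_0+7/2)$ in $\Sigma$. Using $|\mu|+|\lambda-\lambda_0|\lesssim\ep$, we get
\begin{align*}
\frac d{d\tau}\log\big(r_\alpha(1+A^2)\big)
&\le-\lambda_0P+C\ep|P|-\lambda Q+CQ^2\\
&\le-\lambda_0\ep(y_0+7/2)+C(|w|+\ep^2+Q^2)-\lambda Q .
\end{align*}
We integrate this, noting that $\ep^2\log R\simeq\ep Z$ and $\rho\ge-Z(y_0+2)$:
\begin{align*}
\log\frac{r_\alpha(1+A^2)}r
&\le-\lambda_0\ep(y_0+7/2)(\log R-\rho)-\rho+C\ep Z\\
&\le-\tfrac32Z+C\ep Z\le-Z .
\end{align*}
This improves \eqref{thin}, which therefore holds throughout $\Sigma$. In particular $c\ge1/2$ there, so $\Sigma$ lies in $t<3R$.

\medskip
\emph{Step 3: the characteristic $\alpha=6$.}
Here $\ep/A=\theta^2$ initially. As long as $A\ge\ep+2\sup_\Sigma|w|$, we have $1/2\le P/A\le2$, and
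\[
\frac d{d\tau}\frac\ep A\le\ep\Big(4\mu_+-\frac14\mu_-\Big)+\frac C\ep Q^2 .
\]
By \eqref{Gam} and $\ep^2Z=\lambda_0\theta$, the quantity $\ep/A$ never exceeds $C\theta^2$. So the condition on $A$ persists. At the end of the arc we obtain
\[
\ep/A\le C\theta^2-\theta/C<0,
\]
which is impossible. Hence no smooth solution exists up to $3R\le\exp(\ep^{-3})$. \hfill$\Box$

\end{document}
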